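\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\ee{\epsilon}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Circular nets through umbilic points:\\ global approximation of curvature lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We approximate the net of curvature lines of a smooth surface by circular nets, on pieces of arbitrary topology which contain umbilic points. It suffices that the umbilics are generic and that no curvature line lies entirely in the piece. The discrete net has one hexagon at each umbilic of index $-1/2$, has two adjacent vertices of valence three at each umbilic of index $+1/2$, and is regular elsewhere. Outside an arbitrarily small neighborhood of the umbilics it converges with all derivatives at order $\ee^2$. We also show that hyperbolic closed curvature lines obstruct such an approximation, and that a single irregular vertex prevents smooth convergence around it.
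\end{abstract}

\section{Introduction}

Circular nets, that is quadrilateral meshes whose faces are inscribed in circles, are the discrete counterpart of curvature line parametrizations \cite{BS}. Together with the closely related conical nets they are a basic tool of geometric design \cite{LPW,PW}. The correspondence rests on approximation theorems. Bobenko, Matthes and Suris \cite{BMS} proved that a curvature line parametrization is locally a limit of circular nets, with all derivatives. Bobenko and Tsarev \cite{BT} obtained the order $\ee^2$ with vertices on the surface, away from umbilics. A version for cyclidic nets is given in \cite{BH}.

These theorems concern one coordinate patch, on which the net is grown from two initial curves. But every closed surface other than a torus has umbilic points, and at a generic umbilic there are no curvature line coordinates. In practice circular meshes near umbilics are found by numerical optimization. It is customary to represent an umbilic by a vertex of even valence different from four, cf.\ \cite{B}, and \cite{BHS} for minimal surfaces. The curvature estimates of \cite{BPW} hold at umbilics, but the meshes considered there are not circular. We know of no approximation theorem for circular nets on general surfaces which includes an umbilic.

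Here we prove such a theorem, and it is global. A compact piece of a surface, of any topology and with any number of generic umbilics, is approximated by circular nets along its curvature lines, provided that it contains no entire curvature line. Each umbilic costs one exceptional face or edge. A generic closed surface is covered up to finitely many arbitrarily small discs, and holes on its closed curvature lines are unavoidable. The customary single irregular vertex is incompatible with smooth convergence.

The result has three limitations. We prove convergence at the umbilics, but no rate in $\ee$ there. Away from the umbilics the vertices lie on the surface only up to an error smaller than every power of $\ee$. Pieces which contain non-hyperbolic closed curvature lines, or lines joining two umbilics, are not treated.

Section~\ref{sec2} states the main theorem. Following \cite{BS,PW}, circularity is expressed there by conditions on edges. In Section~\ref{sec-local} we make an umbilic mirror symmetric and then open it into nonsingular sectors, whose gaps can be filled with isosceles trapezoids. We also show that a very small normal displacement of the vertices decouples the two families of mesh lines. Section~\ref{sec-global} contains the construction of the nets and the two obstructions. The scheme of proof, an asymptotic solution of high order followed by a stability estimate, goes back to Strang \cite{St}. Our hypothesis on curvature lines is the analogue of the non-trapping condition of Duistermaat and H\"ormander \cite{DH}.

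Throughout, $S\subset\bbR^3$ is an oriented $C^\infty$ surface with position vector $f$ and unit normal $n$. A \emph{curvature line} is a maximal integral curve of one of the two principal direction fields on the complement of the umbilics. An umbilic is \emph{simple} if it is a non-degenerate zero of the trace-free second fundamental form. It is then isolated and has index $\pm1/2$. The umbilics of a generic surface are simple. We write $O(\ee^\infty)$ for a quantity which is $O(\ee^j)$ for every $j$.

\section{Circular nets from contact elements}\label{sec2}

A \emph{contact element} is a pair $(F,N)$ of a point and a unit vector. Two contact elements with $F\neq F'$ are \emph{adjacent} if $N'$ is the mirror image of $N$ in the bisector plane of the segment $FF'$. Equivalently, for some number $\kappa$,
\begin{equation}\label{adj}
N'-N=\kappa\,(F'-F),\qquad (N+N')\cdot(F'-F)=0 .
\end{equation}
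A \emph{principal net} is a polyhedral surface with convex faces inscribed in circles, together with a unit vector at each vertex, such that the two ends of each edge are adjacent. These are the principal contact element nets of \cite{BS,PW}, which unite circular and conical nets. We recall why the condition on faces follows from the condition on edges.

\begin{lemma}[\cite{BS}]\label{lem-circ}
Let four contact elements form a cycle of adjacent ones. If no three of the points are collinear and the four numbers $\kappa$ are not all equal, then the points lie on a circle.
\end{lemma}
\textsl{Proof.} Put $\hat F=(F,1,|F|^2)$ and $\hat N=(N,0,2F\cdot N)$. By (\ref{adj}), $\hat N'-\hat N=\kappa(\hat F'-\hat F)$ on each edge. Summing over the cycle gives a non-trivial linear relation between the four vectors $\hat F$. Any three of them are independent, so every sphere or plane through three of the points contains the fourth. $\Box$

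\medskip
We shall use atlases of curvature line coordinates whose changes of charts are
\begin{equation}\label{charts}
(u,v)\longmapsto(\pm u+j_1,\ \pm v+j_2),\qquad j_1,j_2\in\bbZ .
\end{equation}
If $1/\ee$ is an integer, the condition $u,v\in\ee(\bbZ+\frac12)$ does not depend on the chart. It defines the \emph{$\ee$-lattice}.

\begin{theorem}\label{main}
Let $M\subset S$ be compact. Assume that all umbilics in $M$ are simple and that no curvature line is contained in $M$. Let $U_\delta$ be the $\delta$-neighborhood of these umbilics. For every sufficiently small $\delta>0$ there are an atlas of type (\ref{charts}) on a neighborhood of $M\setminus U_\delta$ and principal nets $\cN_\ee$, defined for all large integers $1/\ee$, with the following properties.
\begin{enumerate}
\item[(i)] Normal projection to $S$ maps $\cN_\ee$ homeomorphically onto a set containing a fixed neighborhood of $M$. All faces are quadrilaterals and all inner vertices have valence four, with these exceptions in $U_\delta$: one hexagon for each umbilic of index $-1/2$, and two adjacent vertices of valence three for each umbilic of index $+1/2$.
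\item[(ii)] Outside $U_\delta$ the vertices are labelled by the $\ee$-lattice. The differences $F-f$ and $N-n$ are $O(\ee^2)$, together with their difference quotients of every order. The distance from $F$ to $S$ is $O(\ee^\infty)$.
\item[(iii)] In $U_\delta$ the vertices are within $C\delta^3$ of $S$. The normals of faces and vertices are within $C\delta$ of the normal at the umbilic. Here $C$ does not depend on $\delta$ or $\ee$.
\end{enumerate}
\end{theorem}

Letting $\delta\to0$ and choosing $\ee$ small for each $\delta$, we obtain circular nets which converge to $S$ on all of $M$, together with their normals. Their edge directions converge to the principal directions away from the umbilics. By Lemma~\ref{lem-sym} below, a small disc around any simple umbilic satisfies the hypothesis.

For closed surfaces we use a theorem of Sotomayor and Gutierrez \cite{SG,GS}. The closed surfaces with the following properties form a set which is open in the $C^3$ topology and dense in the $C^2$ topology. The umbilics are simple and of Darboux's types $D_1$, $D_2$, $D_3$; only separatrices end at those of types $D_1$ and $D_3$. The closed curvature lines, called principal cycles, are hyperbolic and finite in number. Every other curvature line tends in each direction to an umbilic or to a principal cycle. No line is a separatrix at both ends.

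\begin{corollary}\label{cor}
Let $S$ be a closed surface of this class. Remove arbitrarily small open discs, one meeting each principal cycle and one around each umbilic of type $D_2$. Then Theorem~\ref{main} applies to the rest $M$ of $S$.
\end{corollary}
\textsl{Proof.} A curvature line in $M$ has its limit sets in $M$. It would therefore be a separatrix at both ends. $\Box$

\medskip
By Theorem~\ref{th-cycle}, no principal cycle can be left without a hole.

\section{Local results}\label{sec-local}

\subsection{Symmetric umbilics}\label{sec31}

Put an umbilic at the origin, with normal $(0,0,1)$, and let $w=x+iy$. We describe the surface as an envelope of spheres touching the $w$-plane, a classical device of Laguerre geometry \cite{Bl}. For a smooth real function $g(w)$ set
\begin{equation}\label{rep}
n=\frac{(-2\nabla g,\ 1-|\nabla g|^2)}{1+|\nabla g|^2},\qquad f=(w,g)+g\,n .
\end{equation}
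Let $R$ be the reflection in the plane orthogonal to $(-\nabla g,1)$. Then $n=-R(0,0,1)$, and differentiation gives
$$
dn=-\frac{2}{1+|\nabla g|^2}\,R(D^2g\,dw),\qquad df=R(dw)+g\,dn .
$$
Thus, where $|g|\,|D^2g|<1/2$, the map $f$ is an immersion with normal $n$. Its principal directions correspond to the eigendirections of the Hessian $D^2g$, and its umbilics to the zeros of $g_{ww}$. Conversely, $S$ has the form (\ref{rep}) near the origin. Indeed, with $f=(f^1,f^2,f^3)$, define $g=f^3/(1+n^3)$ and $(w,g)=f-gn$. Then $n\cdot df=0$ gives the formula for $n$.

At the umbilic
$$
g=k_0|w|^2+\re(aw^3+bw^2\bar w)+O(|w|^4),\qquad g_{ww}=3aw+b\bar w+O(|w|^2).
$$
The umbilic is simple if $3|a|\ne|b|$. We keep only the dominant cubic term. After a rotation this gives the \emph{model} $g_0=k_0|w|^2+c\,p$, with $c>0$ and
$$
\begin{array}{llll}
p=\re w^3, & m=3, &\mbox{if } 3|a|>|b| &(\mbox{index } -1/2),\\[0.3em]
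p=\re (w^2\bar w), & m=1, &\mbox{if } 3|a|<|b| &(\mbox{index } +1/2).
\end{array}
$$
The model is symmetric under the reflections in the lines $\arg w\in\frac\pi m\bbZ$. They cut the plane into $2m$ sectors. The curvature lines of the model are the level lines of
\begin{equation}\label{uv}
u=c_0\,|\re w^{m/2}|,\qquad v=c_0\,|\im w^{m/2}| ,
\end{equation}
where $c_0>0$ will be chosen later. In these coordinates each sector is a quadrant. The bounding rays, which we call the \emph{axes}, are the separatrices. We denote by $\Omega(t)$ the union of the $2m$ squares $0\le u,v\le t$. If there are several umbilics, $\Omega(t)$ is the union of all these sets.

\begin{lemma}\label{lem-sym}
There is $r_0>0$ such that, for every small $\delta$, one can change $g$ in the disc $|w|<\delta/2$ to a function $g_1$ with the following properties.
\begin{enumerate}
\item[(a)] $g_1=g_0$ near $0$, and $|D^j(g_1-g)|\le C|w|^{3-j}$ for $j=0,1,2$, with $C$ independent of $\delta$.
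\item[(b)] The new surface has no umbilics with $0<|w|\le r_0$, and each of its curvature lines which meets the disc $|w|<r_0$ reaches the boundary of this disc.
\end{enumerate}
Property (b) holds for the original surface too.
\end{lemma}
\textsl{Proof.} Let $\chi(r)\in[0,1]$ vanish near $0$, equal $1$ for $r\ge\delta/2$, and satisfy $r|\chi'|+r^2|\chi''|\le\theta$. Slowly varying functions of $\log r$ provide such $\chi$ for every $\theta>0$. Put $g_1=g_0+\chi(|w|)(g-g_0)$. Then (a) holds. Let $q<1$ be the ratio of the smaller of the numbers $3|a|$, $|b|$ to the larger. We have
$$
|(g_1-g_0)_{ww}|\le(q+C\theta+C|w|)\,|(g_0)_{ww}| .
$$
Fix $\theta$ and $r_0$ so that the bracket is less than $1$ for $|w|\le r_0$. Then $(g_1)_{ww}\neq0$ for $w\ne0$, and the principal directions differ from those of the model by less than $\pi/4$.

Measure length in the metric $du^2+dv^2$. A curvature line of the family close to $v=\mathrm{const}$ crosses the rays $u=0$ transversally, and elsewhere $u$ changes along it at a rate at least $1/\sqrt2$. So in one of its two directions $u$ increases at this rate until the line reaches $|w|=r_0$. The other family is treated in the same way. The argument also applies with $\chi\equiv1$. $\Box$

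\medskip
We make this change at every umbilic in $M$ and call the resulting surface $S_1$.

\subsection{Opening an umbilic}\label{sec32}

Two contact elements which are mirror images of each other are adjacent, whatever their distance. Hence the sectors of a symmetric umbilic need not touch: a gap between them can be filled with isosceles trapezoids. We use this to remove the singularity. In the next lemma each sector is replaced by a regular quadrilateral, whose sides start away from the axes and later merge with them. The proof is given in the Appendix.

\begin{lemma}\label{lem-open}
For each of the two cubics $p$ there are a diffeomorphism $\Phi$ of $[0,2]^2$ onto a subset $\Sigma$ of the sector $0\le\arg w\le\pi/m$ and a smooth function $\tilde p$ on $\Sigma$ such that:
\begin{enumerate}
\item[(a)] where $\max(u,v)\ge3/4$, one has $\Phi(u,v)=(u+iv)^{2/m}$ and $\tilde p\circ\Phi=p\circ\Phi$;
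\item[(b)] $\tilde p_{ww}\ne0$, and the coordinate lines of $\Phi$ follow the eigendirections of $D^2\tilde p$;
\item[(c)] the side $\Phi(\cdot,0)$ is a graph $y=\sigma(x)\ge0$ with $|\sigma'|\le1$, and $|\tilde p_y|\le C\sigma$ along it;
\item[(d)] the reflection in the bisector of the sector interchanges $u$ and $v$ and changes the sign of $\tilde p$.
\end{enumerate}
\end{lemma}

Let $\ell$ be so small that $g_1=g_0$ on $\Omega(2\ell)$, and put $\lambda=(\ell/c_0)^{2/m}$. On the first square of $\Omega(2\ell)$ we redefine $f$ and $n$ by (\ref{rep}) with
$$
w=\lambda\,\Phi(u/\ell,v/\ell),\qquad g=k_0|w|^2+c\,\lambda^3\,\tilde p(w/\lambda).
$$
On the other squares we use the mirror images. Nothing is changed where $\max(u,v)\ge\frac34\ell$. On each closed square, including its corner, $f$ is now a regular curvature line parametrization without umbilics. It jumps across the initial parts of the axes.

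Along the side $v=0$ of the first square we have $|g_y|\le Cy$ by (c), and $g=O(\lambda^2)$. So $f^2=y\,(1+O(\lambda^2))$ there. Also $df$ is $O(\lambda)$-close to $dw$. For small $\ell$ we obtain
\begin{equation}\label{side}
f^2\ge0,\qquad \partial_vf^2>0,\qquad \partial_uf^1>0\qquad\mbox{on } v=0 .
\end{equation}
The corresponding inequalities hold on the other sides.

From now on, a field on the opened surface is called \emph{smooth} if it is smooth on each closed square and outside the parts of the axes with $\max(u,v)\le\frac34\ell$. It is \emph{symmetric on $\Omega(t)$} if, at each umbilic, it is given by the same functions of $u,v\in[0,t]$ in all $2m$ squares.

\subsection{Equations on the edges}\label{sec33}

Let $f(u,v)$ be a curvature line parametrization without umbilics:
$$
f_u=H_1e_1,\quad f_v=H_2e_2,\quad n_u=k_1f_u,\quad n_v=k_2f_v,\qquad k_1\ne k_2,
$$
where $e_1,e_2$ are unit vectors. A small vector $X=(\xi,\eta,\omega_1,\omega_2,\phi)$ at the point $z=(u,v)$ determines the contact element
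\begin{equation}\label{FN}
F=f+\phi\,n,\qquad N=\frac{n+\omega_1e_1+\omega_2e_2}{\sqrt{1+\omega_1^2+\omega_2^2}} ,
\end{equation}
where $f,n,e_1,e_2$ are evaluated at $(u+\xi,v+\eta)$. Under a change of chart, $\xi$ and $\omega_1$ change sign with $u$, while $\eta$ and $\omega_2$ change sign with $v$.

Consider an edge of length $\ee$ in the $u$-direction (a $u$-edge) with midpoint $z$. A bar denotes the mean of the values at its ends, and $D$ denotes the difference quotient. Put
$$
\cA=\bar N\cdot DF,\qquad
\cB=\frac{\det(\bar N,DF,DN)}{(k_2-k_1)\det(n,f_u,f_v)} ,
$$
with the denominator taken at $z$. Since $DN\perp\bar N$, the equations $\cA=\cB=0$ imply (\ref{adj}) as long as $\bar N$ and $DF$ are non-zero. On $v$-edges we use the same equations with the two directions interchanged.

Both $\cA$ and $\cB$ are smooth functions of $(z,\bar X,DX,\ee)$, even in $\ee$. For $\ee=0$ they become first order differential expressions which vanish at $X=0$. Their linearizations at $X=0$ are
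$$
H_1\omega_1+\phi_u\qquad\mbox{and}\qquad
\eta_u+\frac{\partial_u\omega_2+(\partial_ue_1\cdot e_2)\,\omega_1}{(k_2-k_1)H_2}.
$$
We introduce the variables
$$
\hat\eta=\eta+\frac{\omega_2}{(k_2-k_1)H_2},\qquad
\hat\xi=\xi+\frac{\omega_1}{(k_1-k_2)H_1}.
$$
With smooth coefficients $c_1,c_2$ the linearizations become
\begin{equation}\label{lin}
H_1\omega_1+\phi_u,\qquad \hat\eta_u+c_1\omega_1+c_2\omega_2 .
\end{equation}
So it is natural to determine $(\omega_1,\hat\eta)$ along the $u$-lines and $(\omega_2,\hat\xi)$ along the $v$-lines. However, inverting the mean $\omega_1\mapsto\bar\omega_1$ costs a factor $1/\ee$. The terms of $\cA$ of the form $\ee^2DX$ therefore couple the two families at leading order. The next lemma removes this coupling by means of the free component $\phi$.

\begin{lemma}\label{lem-dec}
Let $X^\ee(z)$ be smooth in $(z,\ee)$ and even in $\ee$, with $X^0=0$. Write $X=X^\ee+Y$, where $Y=(\hat\xi,\hat\eta,\omega_1,\omega_2,\phi)$ is a function on the lattice. One can take $\phi$ equal to $\ee^2$ times a smooth linear form in the other four components of $Y$, in such a way that the equations on a $u$-edge are equivalent to
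\begin{equation}\label{sys}
\ee^{-1}H_1\bar\omega_1+\ee\,c_3D\omega_1=\cR_1(Y),\qquad
D\hat\eta+c_1\bar\omega_1+c_2\bar\omega_2=\cR_2(Y),
\end{equation}
and similarly on $v$-edges. Here $c_3$ is smooth, and $\cR_1,\cR_2$ depend only on the values of $Y$ at the ends of the edge. Their Lipschitz constants for $|Y|\le\ee^4$ are $O(\ee)$, and $|\cR_j(0)|\le C\ee^{-1}(|\cA|+|\cB|)$, with $\cA,\cB$ evaluated at $X^\ee$.
\end{lemma}
\textsl{Proof.} Let $|Y|$ be the maximum over the two ends, so that $|DY|\le2|Y|/\ee$. By evenness in $\ee$, the linearization of $\cA$ at $X^\ee$ is
$$
\begin{array}{ll}
H_1\bar\omega_1+D\phi+\ee^2\alpha(DY)+O(\ee^2|Y|)&\mbox{on $u$-edges,}\\[0.3em]
H_2\bar\omega_2+D\phi+\ee^2\beta(DY)+O(\ee^2|Y|)&\mbox{on $v$-edges.}
\end{array}
$$
Here $\alpha$ and $\beta$ are linear forms which are smooth in $z$ and independent of $\ee$. They do not depend on the chart, because $\cA$ and $D$ change sign together. The linearization of $\cB$ on $u$-edges is $D\hat\eta+c_1\bar\omega_1+c_2\bar\omega_2+O(\ee|Y|)$.

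Let $Y_1$ be the part of $Y$ with components $(\omega_1,\hat\eta)$, and $Y_2$ the part with components $(\omega_2,\hat\xi)$. Put
$$
\phi=-\ee^2\big(\alpha(Y_2)+\beta(Y_1)\big).
$$
Moving smooth coefficients past $D$ costs $O(\ee^2|Y|)$. Hence on $u$-edges the linearization of $\cA$ becomes, up to $O(\ee^2|Y|)$,
$$
H_1\bar\omega_1+\ee^2(\alpha-\beta)(DY_1)=H_1\bar\omega_1+\ee^2c_3D\omega_1+\ee^2c_4D\hat\eta .
$$
On $v$-edges it likewise involves only $Y_2$. The equations $\ee^{-1}(\cA-\ee^2c_4\cB)=0$ and $\cB=0$ now have the linear parts shown in (\ref{sys}), up to $O(\ee|Y|)$. Their second derivatives with respect to $Y$ are $O(\ee^{-3})$. So the nonlinear terms have Lipschitz constant $O(\ee)$ for $|Y|\le\ee^4$. $\Box$

\section{Global results}\label{sec-global}

\subsection{Curvature line coordinates}\label{sec41}

In this subsection and the next, $M$ satisfies the hypothesis of Theorem~\ref{main}. We identify $S_1$ with $S$ by means of the coordinate $w$ near each umbilic.

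\begin{lemma}\label{lem-exit}
There is a compact neighborhood $K$ of $M$, containing no other umbilics, such that for all small $\delta$ the curvature lines of $S_1$ have the following properties.
\begin{enumerate}
\item[(a)] Every separatrix issuing from an umbilic in $M$ leaves $K$. Every half of a curvature line which does not end at such an umbilic leaves $K$.
\item[(b)] For all small $t$, no arc of a curvature line in $K$ leaves $\Omega(t)$ and then returns to $\Omega(t)$.
\end{enumerate}
\end{lemma}
\textsl{Proof.} We first find $K$ containing no curvature line of $S_1$, for all small $\delta$. If this is impossible, there are neighborhoods $K_j$ shrinking to $M$, numbers $\delta_j\to0$, and curvature lines $\gamma_j\subset K_j$ of the corresponding surfaces. We may assume that they belong to the same family. By Lemma~\ref{lem-sym}(b), $\gamma_j$ contains a point outside the discs $|w|<r_0$. These points accumulate at a non-umbilic point of $M$. The curvature line of $S$ through that point contains a compact arc which ends outside $M$. For large $j$ the surface is unchanged near this arc, so $\gamma_j$ follows it and leaves $K_j$. This is a contradiction.

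In particular every separatrix leaves $K$. Suppose that a half-line stays in $K$ and does not end at an umbilic. Then it has a non-umbilic limit point. The curvature line through this point leaves $K$ along a compact arc. Our half-line follows this arc arbitrarily closely at arbitrarily late times, so it also leaves $K$. This proves (a).

Follow each separatrix up to a point outside $K$. The resulting arcs meet the umbilics only at their initial points. A curvature line leaving $\Omega(t)$ first moves away from the umbilic, by (\ref{uv}). It then follows one of these arcs, arbitrarily closely as $t\to0$, until it has left $K$. This proves (b). $\Box$

\medskip
We fix $K$ and $\delta$.

\begin{lemma}\label{lem-atlas}
A neighborhood of $K$ in $S_1$, with the umbilics removed, has an atlas of curvature line coordinates of type (\ref{charts}). For suitable $c_0$, the functions (\ref{uv}) belong to this atlas in each sector of $\Omega(1)$.
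\end{lemma}
\textsl{Proof.} We construct $v$; the construction of $u$ is the same. We need a smooth positive measure on the transversals to the first family of curvature lines, invariant under sliding along these lines near $K$.

Choose $c_0$ so large that $g_1=g_0$ on $\Omega(2)$ and the last argument in the proof of Lemma~\ref{lem-exit} applies with $t\le2$. Take the lines $v=\mathrm{const}<2$ in $\Omega(2)$ and prolong them, alongside the separatrices, until they have left $K$. Give them the weight $\rho(v)\,dv$. Here $\rho$ is smooth, equals $1$ on $[0,1]$, is positive on $[0,2)$, vanishes for $v\geq2$, and has integral $2$.

Consider a point of $K$ at which this weight vanishes. By Lemma~\ref{lem-exit}(a) it lies on an arc which avoids $\Omega(1)$ and has both ends outside $K$. Thicken this arc to a band of neighboring arcs with the same properties. Give the band a smooth weight of total mass $1$, positive in its interior and vanishing to infinite order at its two boundary arcs. By compactness, finitely many bands suffice to make the sum of all weights positive on $K$. The sum is smooth and invariant near $K$, because all ends lie outside $K$.

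On a small chart choose a transverse orientation. Let $v$ be the sum of the primitives of the weights, each normalized to take integer values on the boundary arcs of its band. This is possible because the masses are integers. The function $v$ is defined up to sign and up to an integer. In $\Omega(1)$ it agrees with (\ref{uv}) up to these changes. $\Box$

\medskip
In these coordinates the curvature lines are horizontal and vertical segments. By Lemma~\ref{lem-exit} and compactness, the segments contained in $K$ have length at most some constant $L$.

We now choose a small $\ell$ and open all umbilics as in Section~\ref{sec32}. This changes $f$, but not the parameter domain or its coordinates.

\begin{lemma}\label{lem-transport}
Let $\ell<t'<t\le2\ell$, and let $h$ be smooth near $K$ and symmetric on $\Omega(t)$. Then $\hat\eta_u=h$ has a smooth solution near $K$ which is symmetric on $\Omega(t')$. The same holds for $\hat\xi_v=h$.
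\end{lemma}
Here $h$ transforms under changes of charts like the left side of the equation.

\medskip\noindent
\textsl{Proof.} In each square of $\Omega(t)$ take $\int_\ell^uh(u',v)\,du'$. This field is symmetric. It is smooth across the axis $v=0$ for $u>\frac34\ell$, since $h$ is. It is smooth across the axis $u=0$ for $v>\frac34\ell$, since there $h$ is smooth and odd in $u$. Multiply it by a symmetric cut-off function which is supported in the interior of $\Omega(t)$ and equals $1$ near $\Omega(t')$. Subtracting the product, we reduce the problem to the case where $h$ vanishes near $\Omega(t')$.

Take a point of $K$ in the support of $h$. By Lemma~\ref{lem-exit}, at least one of the two horizontal rays from it leaves $K$ before meeting $\Omega(t')$. The same is true for nearby parallel rays. If $h$ is supported near this point, we integrate it along these rays and cut off the result outside $K$. This solves the equation near $K$, and the solution vanishes on $\Omega(t')$. A finite partition of unity gives the general case. $\Box$

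\subsection{Circular nets}\label{sec42}

\begin{lemma}\label{lem-formal}
There is a field $X^\ee(z)$ on $K$, smooth in $(z,\ee)$, even in $\ee$ and symmetric on $\Omega(\ell)$, such that $X^0=0$, its component $\phi$ vanishes, and it satisfies $\cA,\cB=O(\ee^\infty)$ in both directions.
\end{lemma}
\textsl{Proof.} Substitute a formal series $\sum_{j\ge1}\ee^{2j}X_j(z)$ with $\phi=0$, and expand $\cA$ and $\cB$ in powers of $\ee^2$. By (\ref{lin}), the coefficients of $\ee^{2j}$ give the following equations for the components of $X_j$:
$$
H_1\omega_1=h_1,\qquad \hat\eta_u+c_1\omega_1+c_2\omega_2=h_2,
$$
together with their analogues in the $v$-direction. The right sides depend only on $f$ and $X_1,\dots,X_{j-1}$. We find $\omega_1$ and $\omega_2$ algebraically, and then $\hat\eta$ and $\hat\xi$ from Lemma~\ref{lem-transport}. Fix numbers $2\ell=t_0>t_1>\dots>\ell$. By induction, $X_j$ can be chosen symmetric on $\Omega(t_j)$. Finally, let $X^\ee$ be the sum of the series obtained by Borel's method, with even cut-off factors depending only on $\ee$. $\Box$

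\medskip
The lines $u,v\in\ee(\bbZ+\frac12)$ cut the parameter domain into squares and one exceptional cell around each umbilic. This cell has $2m$ vertices. For $m=3$ it is a hexagon. For $m=1$ it is a bigon, which we collapse to an edge; the ends of this edge then have valence three. Our mesh consists of the cells which meet a fixed compact neighborhood of $M$ in the interior of $K$. We take $\ell$ small enough for this neighborhood to contain $\Omega(2\ell)$.

An edge is a \emph{mirror edge} if it crosses an axis inside $\Omega(\ell)$. All other edges are \emph{regular}. The regular $u$-edges form disjoint \emph{paths}, each with at most $L/\ee$ edges, and so do the regular $v$-edges. By Lemma~\ref{lem-exit}(b), at most one end of a path is continued by a mirror edge. If there is such an end, we call it the \emph{initial vertex} of the path. Otherwise we choose either end as the initial vertex.

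\begin{lemma}\label{lem-exact}
For small $\ee$ there is a function $Y=O(\ee^\infty)$ on the vertices, symmetric on $\Omega(\ell)$, such that $X=X^\ee+Y$ satisfies $\cA=\cB=0$ on all regular edges.
\end{lemma}
\textsl{Proof.} We solve the equations (\ref{sys}). We require $\omega_1=\hat\eta=0$ at the initial vertices of the $u$-paths, and $\omega_2=\hat\xi=0$ at those of the $v$-paths.

Suppose first that the right sides are given and bounded by $r$. On an edge $PQ$ the first equation reads
$$
\big(\tfrac12H_1+\ee c_3\big)\,\omega_1(Q)+\big(\tfrac12H_1-\ee c_3\big)\,\omega_1(P)=\ee\,\cR_1 .
$$
In either direction along the path, one step increases $|\omega_1|$ by at most $C\ee(|\omega_1|+r)$. There are at most $L/\ee$ steps, so $|\omega_1|\le Cr$ everywhere. In the same way $|\omega_2|\le Cr$. The second equation is then solved by summation along the paths, and gives $|\hat\eta|,|\hat\xi|\le Cr$. Thus the linear system has a solution operator $G$ which is bounded in the maximum norm, uniformly in $\ee$.

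By Lemmas~\ref{lem-dec} and~\ref{lem-formal}, the map $Y\mapsto G\cR(Y)$ has Lipschitz constant $O(\ee)$ on the ball $|Y|\le\ee^4$, and its value at $0$ is $O(\ee^\infty)$. Its iterates starting from $0$ converge to a solution $Y=O(\ee^\infty)$.

In a square of $\Omega(\ell)$, all paths start next to the axes and run outward. So the values of an iterate in this square depend only on the values of the previous iterate in the same square. The equations are the same in all $2m$ squares. Hence every iterate is symmetric on $\Omega(\ell)$, and so is the limit. $\Box$

\medskip\noindent
\textsl{Proof of Theorem~\ref{main}.} Define the contact elements by (\ref{FN}) with the field $X$ of Lemma~\ref{lem-exact}. The ends of a regular edge are adjacent by that lemma. The contact elements at the ends of a mirror edge are mirror images of each other. By (\ref{side}), a vertex with $v=\ee/2$ in the first square satisfies
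$$
F^2\ge C^{-1}\ee-O(\ee^2)>0 .
$$
So the two ends are distinct, each lies on its own side of the mirror, and they are adjacent too.

There are three kinds of faces. The first kind has at most one mirror edge. Such a face lies in a region where $f$ and $X^\ee$ are smooth in the ordinary sense. After scaling by $1/\ee$ it is close to a rectangle, and the numbers $\kappa$ of its edges are close to $k_1$ and $k_2$. Since $k_1\ne k_2$, it is circular by Lemma~\ref{lem-circ}, and it is convex. The second kind has two opposite mirror edges. By (\ref{side}) such a face is a convex isosceles trapezoid, and hence circular. The third kind is the hexagon. Its vertices form an orbit of the group generated by the three reflections, so it is convex and inscribed in a circle. Thus we have a principal net with the stated combinatorics.

Outside $U_\delta$ the surface has not been changed. Statement (ii) follows because $X=X^\ee+O(\ee^\infty)$, where $X^\ee$ is $\ee^2$ times a smooth field and has $\phi=0$.

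In $U_\delta$ the function $g$ and its gradient have been changed by $O(\delta^3)$ and $O(\delta^2)$. This follows from Lemma~\ref{lem-sym}(a), from $\lambda\le\delta$, and from the fact that $\tilde p$ does not depend on $\delta$. This gives (iii) for the vertices, for their normals, and for the faces of the first kind, once $\ee$ is small. The plane of a trapezoid is spanned by a horizontal edge and by a chord of the opened surface whose slope along the mirror is $O(\delta)$. The hexagon is horizontal. So (iii) holds for all faces.

It remains to consider the normal projection to $S$. By (ii), (iii) and (\ref{side}), it preserves the orientation of every face. At most four convex faces meet at a vertex, so it is a local homeomorphism. Outside $\Omega(\ell)$ it is close, in the Lipschitz norm, to the projection of $S_1$ onto $S$, and is therefore injective. In particular it maps the boundary of a mesh disc around each component of $\Omega(\ell)$ onto a Jordan curve. Hence it maps this disc bijectively onto the interior of the curve. This proves (i). $\Box$

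\subsection{Principal cycles and irregular vertices}\label{sec43}

We first show that the hypothesis on curvature lines cannot be dropped. This obstruction does not involve circularity.

\begin{theorem}\label{th-cycle}
Let $\gamma$ be a closed curvature line whose return map has derivative different from $1$, and let $V$ be a neighborhood of $\gamma$. If $\theta>0$ is small, there is no finite graph on $S$ with the following properties. Its vertices are $\theta$-dense in $V$. Its edges have length at most $\theta$, and in $V$ they make an angle at most $\theta$ with a principal direction. From every vertex in $V$ exactly one edge leaves near each of the directions $\pm e_1,\pm e_2$.
\end{theorem}
\textsl{Proof.} Orient the family of $\gamma$ so that $\gamma$ attracts. Choose a closed annulus $A$ around $\gamma$, in the interior of $V$, whose boundary is crossed transversally and inward by this family. For small $\theta$ the edges of the corresponding family also cross $\partial A$ only inward. Send each vertex in $A$ to its successor along this family. This is an injective map of a finite set into itself, so it is bijective. Hence a mesh line which is followed backward from a vertex in $A$ never leaves $A$. For vertices close to $\partial A$ this is false. $\Box$

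\medskip
Consider a surface as in Corollary~\ref{cor} which has no umbilics of type $D_2$. For such a surface the answer is complete: the conclusion of Theorem~\ref{main} holds for a compact set $M$ if and only if $M$ contains no principal cycle.

Our last result explains the form of the exceptional cells. If all faces of a disc have an even number of sides, its vertices can be colored black and white so that each edge joins different colors. We write $s(P)=\pm1$ for the color of a vertex $P$.

\begin{theorem}\label{th-color}
Let $\Delta_\ee$ be polyhedral discs whose faces are convex, are inscribed in circles, and have an even number of sides. Suppose that near its boundary $\Delta_\ee$ is an $\ee$-lattice net which converges, with first and second difference quotients, to a curvature line parametrization. Suppose also that the boundary consists of a bounded number of lattice segments of bounded length. If the absolute values of the angle defects at the inner vertices have sum at most $\pi/4$, then for small $\ee$
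$$
\sum_{P\ \mathrm{inner}}s(P)\,\big(\operatorname{val}P-4\big)=0 .
$$
\end{theorem}
\textsl{Proof.} Let $\nu(P)$ be the number of faces at $P$, and let $\Theta(P)$ be the sum of their angles at $P$. Each face has equally many black and white corners. In a convex inscribed polygon with an even number of sides, the black angles and the white angles have the same sum. Summing over all vertices of the disc, we get
\begin{equation}\label{alt}
\sum_Ps(P)\Big(\Theta(P)-\frac\pi2\,\nu(P)\Big)=0 .
\end{equation}
At a corner of the boundary the bracket tends to zero. Along a side of the boundary it equals $\ee\,(h(P)+o(1))$, where $h$ is a continuous function determined by the first and second derivatives of the limit. The signs alternate, so the boundary contributes $o(1)$ to (\ref{alt}). At an inner vertex the bracket equals $-\frac\pi2(\operatorname{val}P-4)$ minus the angle defect. Thus the integer in the statement has absolute value at most $\frac12+o(1)$, and so it vanishes. $\Box$

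\medskip
The condition on angle defects holds, for instance, for convex polyhedral discs whose normals lie in a small spherical cap. Under this condition an umbilic cannot be represented by a single vertex of valence six or two, if the second differences are to converge along even one surrounding mesh polygon. A hexagonal face is admissible, and so is a pair of adjacent vertices of valence three, since they have opposite colors. Theorem~\ref{main} realizes both.

\section*{Appendix}

\textsl{Proof of Lemma~\ref{lem-open}.} We use the coordinates $u+iv=w^{m/2}$ in the sector, and call the integral curves of the eigendirections of a Hessian its \emph{eigenlines}. We first change $p$ inside the box $\frac12\le u\le\frac34$, $0\le v\le\frac14$, so that an eigenline close to the $x$-axis merges with the axis. Local perturbations which displace a curvature line are used in a similar way in \cite{GS}.

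Choose $x_0<x_*<x_1$ and an even cut-off function $\chi(y)$, equal to $1$ near $0$, such that the set $x_0\le x\le x_1$, $y\in\operatorname{supp}\chi$, $y\geq 0$ lies in the box and stays away from its three sides other than the axis. For both cubics $p_{xxx}=6$, and $p_{xx}-p_{yy}>0$ on the positive $x$-axis. Put
$$
p_1=p+\chi(y)\,T(x),\qquad A(x)=\partial_x^3p_1(x,0)=6+T'''(x).
$$
Here $T$ is supported in $(x_*,x_1)$, is small in the $C^2$ norm, and is such that $A$ is negative somewhere. A short ripple has these properties. The function $p_1$ is even in $y$.

Let $y=y_s(x)$ be the eigenline of $p$, close to the axis, with $y_s(x_0)=s$. Choose a smooth $\psi\ge0$ with $\psi=1$ for $x\le x_0$ and $\psi=0$ for $x\ge x_*$. Choose a smooth $B\ge0$ which is positive exactly on $(x_0,x_1)$, decreases near $x_1$, and satisfies $\int AB\,dx<0$. For small $s,t$ put
$$
\sigma=\psi\,y_s+tB,\qquad \tilde p=p_1+\chi(y)\,\mu(x)\,\big(y-\sigma(x)\big),
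$$
where $\mu$ is to be found. A prime will denote $d/dx$ along the curve $y=\sigma(x)$. This curve is an eigenline of $\tilde p$ if and only if
\begin{equation}\label{eig}
(\tilde p_y)'=\sigma'\,(\tilde p_x)' .
\end{equation}
On the curve $\tilde p_x=\partial_xp_1-\mu\sigma'$ and $\tilde p_y=\partial_yp_1+\mu$. So (\ref{eig}) is equivalent to
$$
\Big(\mu\sqrt{1+\sigma'^2}\Big)'=\frac{\tau}{\sqrt{1+\sigma'^2}},\qquad
\tau=\sigma'(\partial_xp_1)'-(\partial_yp_1)' .
$$
The function $\tau$ vanishes outside $[x_0,x_1]$. Hence there is a solution $\mu$ supported in $[x_0,x_1]$ exactly when
$$
J(s,t)=\int_{x_0}^{x_1}\frac{\tau\,dx}{\sqrt{1+\sigma'^2}}=0 .
$$
We have $J(0,0)=0$. Integration by parts shows that, to first order in $(s,t)$,
$$
J=-(p_{xx}-p_{yy})(x_0,0)\,s-\int_{x_0}^{x_1}A\,\sigma\,dx .
$$
Now $A=6$ on the support of $\psi$, and $\partial_sy_s>0$. Therefore $\partial_sJ<0<\partial_tJ$ at the origin. By the implicit function theorem, for each small $s>0$ there is $t>0$ with $t=O(s)$ and $J(s,t)=0$. Then $\mu=O(s)$ with all derivatives. So $\tilde p$ is close to $p$ in the $C^2$ norm, and $\tilde p_{ww}\ne0$ for $w\ne0$. Fix such an $s$.

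To the left of $x_0$ we continue the curve along the eigenline of $p$ until it meets the bisector $u=v$. Call the whole curve $\Gamma$. On its first part it makes the angle $(1-\frac m2)\arg w$ with the $x$-axis, which is at most $\pi/4$ in absolute value. On the rest its slope is small. So $\Gamma$ is a graph $y=\sigma(x)$ with $|\sigma'|\le1$. We have $\sigma>0$ for $x<x_1$, and $\sigma=\tilde p_y=0$ for $x\ge x_1$. Near $x_1$ the function $\sigma$ decreases, so integrating (\ref{eig}) from $x_1$ gives $|\tilde p_y|\le C\sigma$. On the remaining compact part of $\Gamma$ this bound follows from $\sigma>0$. This proves (c).

The reflection in the bisector changes the sign of $p$. We make the corresponding change in the mirror box, so that it also changes the sign of $\tilde p$. Let $\Sigma$ be the quadrilateral bounded by $\Gamma$, its mirror image, and the lines $u=2$ and $v=2$. In the coordinates $(u,v)$ the eigenlines of $\tilde p$ are nearly horizontal and nearly vertical, and exactly so outside the two boxes. The four sides of $\Sigma$ are eigenlines. Hence each eigenline of one family crosses each eigenline of the other exactly once in $\Sigma$.

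Label each nearly horizontal eigenline by the value of $v$ at which it reaches the side $u=2$. Label each nearly vertical one by the value of $u$ at which it reaches the side $v=2$. The two labels define a diffeomorphism $\Sigma\to[0,2]^2$, which agrees with $(u,v)$ where $\max(u,v)\ge3/4$. Its inverse $\Phi$ satisfies (a), (b) and (d). $\Box$

\end{document}
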